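# Exceptional-point string and geometric phase of a quantum resonance crossing the complex-scaled continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under complex scaling, a resonance stops being an eigenvalue when it reaches the rotated continuum. Morikawa, Ogawa and Onoda modelled this crossing in one dimension as a single exceptional point (EP) and, from a square-root ansatz, obtained a geometric phase $\pi/2$. We solve the problem without an ansatz, in every dimension, for exponentially decaying potentials that need have no symmetry. The crossing point itself is not a branch point. In a ball of radius $L$ it is accompanied by a string of EPs with spacing $\pi/L$, which we locate in terms of the far-field amplitude of the resonance. We determine the holonomy of every loop in a fixed neighbourhood of the crossing. One EP generates $\mathbb Z_4$, and $N$ of them generate the rotation group of the $(N+1)$-dimensional cube. The continuum limit exists, and in it the geometric phase of a scattering state is $\pi$ per turn, the change of a scattering eigenphase.

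## 1 Introduction

The complex-scaling method rotates the continuous spectrum of a Hamiltonian and turns the resonances that it uncovers into eigenvalues [1,2]. When a parameter of the potential is varied, such an eigenvalue can run into the rotated continuum and disappear. We ask what happens to the eigenstates when the parameter is carried around this crossing.

### 1.1 Overview

For a complex symmetric matrix, a loop around a second-order EP exchanges two eigenvectors, and four turns restore them [3]. Several EPs give noncommuting signed permutations [4]. EPs are known to occur in finite complex-scaled matrices [5] and near the avoided crossings of stabilization graphs [6]. The volume dependence of a complex-scaled resonance that stays away from the continuum is also known [7].

Morikawa, Ogawa and Onoda [8] posed the question for the Schrödinger operator itself. For the Pöschl–Teller barrier they assumed $E\simeq E_{\rm bp}+\alpha\sqrt{\lambda-\lambda_{\rm bp}}$ at the crossing coupling $\lambda_{\rm bp}$, and gave the edges of their momentum bins the same dependence. They found a factor $(\lambda-\lambda_{\rm bp})^{1/4}$ in the wave function. They then kept the phase $\pi/2$ fixed in the continuum by a renormalization condition, and left its relation to the S matrix open. Later work has treated collisions between two resonance poles [9], which is a different degeneracy.

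Two other precedents are close to this paper. A pole on the continuous spectrum is a *spectral singularity* [10], and ladders of eigenvalues occur near such singularities for widely separated gain and loss [11]. In the two-body Lieb–Liniger model, Tanaka, Yonezawa and Cheon [12] built a shift of the whole spectrum from EPs that each join one distinguished level to one other level. We prove that this pattern governs every nondegenerate resonance–continuum crossing.

### 1.2 Holonomy of the resonance–continuum crossing

Let $z$ be the scaled momentum of the resonance, so that the crossing occurs at real $z$. We place the scaled Hamiltonian in a ball of large radius $L$. Under the assumptions (H1)–(H3) below, we prove three results in a neighbourhood of the crossing that does not depend on $L$.

1. The resonance coalesces with continuum levels exactly at a string of points
$$z_n\simeq\frac{\pi n}{L}+\frac{i}{2L}\,[1+\log(2LA)],$$
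where $A$ is the integral of its squared far-field amplitude (Theorem 1).
2. A loop around $z_n$ is a quarter turn in the plane of the resonance and the $n$th continuum level. This determines the holonomy of every loop (Theorem 2).
3. As $L\to\infty$, the normalized continuum state of momentum $p_0$ has the singularity $(z-p_0)^{-1/2}$. Its geometric phase equals the change of an eigenphase of the S matrix (Theorem 3).

The fourfold periodicity proposed in Ref. [8] is therefore correct around each $z_n$. The square-root ansatz fails at $\lambda_{\rm bp}$ itself, and the continuum phase is $\pi$.

### 1.3 Remark on terminology

An EP here is a parameter value at which an isolated eigenvalue has a nontrivial Jordan block. We use the bilinear product $(f,g)=\int fg$, and "symmetric" refers to this product.

Holonomy means the result of parallel transport, $(\psi,\dot\psi)=0$, of eigenfunctions of simple eigenvalues. This condition says that $(\psi,\psi)$ is constant. We write $O(L^{-\infty})$ for a quantity smaller than every power of $1/L$.

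## 2 Resonance wave function in infinite and finite volume

### 2.1 Complex scaling and assumptions

Set $\hbar=2m=1$. The rotation $x\mapsto xe^{i\theta}$ turns $-\Delta+V(x;\lambda)$ on $\mathbb R^d$, $d\ge1$, into $e^{-2i\theta}\mathcal H$, where
$$\mathcal H=-\Delta+Q_\lambda,\qquad Q_\lambda(x)=e^{2i\theta}V(xe^{i\theta};\lambda).\tag{2.1}$$
We write eigenvalues of $\mathcal H$ as $p^2$, so the energy is $E=k^2$ with $k=pe^{-i\theta}$. The rotated continuum corresponds to real $p$. We denote by $\mathcal H_L$ the operator (2.1) on $|x|<L$ with a Dirichlet wall.

Let the crossing occur at $\lambda=\lambda_*$ and $p=p_*>0$. Put $w=e^{-\mu|x|}$ for some $0<\mu\le1/2$.

**(H1)** $Q_\lambda=w^2q_\lambda$, where $\lambda\mapsto q_\lambda\in L^\infty$ is holomorphic near $\lambda_*$.

The weighted Green operator
$$G(p)=w(-\Delta-p^2)^{-1}w\tag{2.2}$$
continues from $\operatorname{Im}p>0$ to a holomorphic family of compact symmetric operators on $L^2$ near $p_*$ (Appendix A.1). A resonant state $\psi$ is defined by $(1+G(p)q_\lambda)w\psi=0$.

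**(H2)** The kernel of $1+G(p_*)q_{\lambda_*}$ is spanned by one vector $\phi_*$. With $f_*=q_{\lambda_*}\phi_*$, both $(f_*,G'(p_*)f_*)$ and $(\phi_*,\partial_\lambda q_{\lambda_*}\phi_*)$ are nonzero.

This says that the pole is simple and moves with $\lambda$.

### 2.2 Analyticity near the crossing point

It is convenient to solve for the coupling as a function of the Green operator. This is the viewpoint of Weinberg eigenvalues, and we implement it by a standard Grushin reduction [13].

Let $X$ range over a small ball $\mathcal U$ of bounded symmetric operators around $G(p_*)$. The operator $1+G(p_*)q_{\lambda_*}$ is Fredholm of index zero, and its transpose annihilates $f_*$. Its range is therefore $\{g:(f_*,g)=0\}$. Choose $g_1,g_2\in L^2$ with $(f_*,g_1)=(g_2,\phi_*)=1$. The linear map
$$L^2\oplus\mathbb C\ni\phi\oplus t\longmapsto\big[(1+Xq_\lambda)\phi-tg_1\big]\oplus(g_2,\phi)$$
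is invertible at the base point, and hence nearby. Let $\phi(X,\lambda)\oplus t(X,\lambda)$ be the preimage of $0\oplus1$. The kernel of $1+Xq_\lambda$ is $\mathbb C\phi$ if $t=0$, and is trivial otherwise.

Differentiating at the base point and pairing with $f_*$ gives
$$\partial_\lambda t=-(\phi_*,\partial_\lambda q\,\phi_*)\ne0,\qquad \partial_p\,t(G(p),\lambda_*)=(f_*,G'f_*)\ne0 .$$
By the implicit function theorem, the resonance momentum $z(\lambda)$ is holomorphic, with $z(\lambda_*)=p_*$ and $z'(\lambda_*)\neq0$. **From now on we use $z$ in place of $\lambda$ as the parameter.**

The same theorem gives holomorphic maps $Z$ and $\Phi$ on $\mathcal U$, Lipschitz if $\mathcal U$ is small, with the following property. For $z$ near $p_*$, the operator $1+Xq_z$ has a kernel exactly when $z=Z(X)$, and that kernel is $\mathbb C\Phi(X)$.

We normalize by $(\Phi,\partial_zq\,\Phi)=1$ and put $f=q\Phi$, so that $Xf=-\Phi$. Differentiating $(1+Xq_{Z(X)})\Phi=0$ and pairing with $f$, we obtain
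$$dZ=(f,dX\,f),\qquad Z(G(p))=p.\tag{2.3}$$

The resonance energy and Gamow state are
$$E^{\rm R}=e^{-2i\theta}z^2,\qquad \psi^{\rm G}_z=\sqrt{2z}\,w^{-1}\Phi(G(z)).\tag{2.4}$$
For $\operatorname{Im}z>0$, Eq. (2.3) gives $(\psi^{\rm G},\psi^{\rm G})=(f,G'f)=1$. Both expressions in (2.4) are holomorphic across the real axis. Thus $\lambda_*$ is not a branch point, and the continued Gamow state has trivial monodromy around it.

### 2.3 Quantization condition in a ball

Expand $r^{(d-1)/2}\psi$ in real orthonormal spherical harmonics $Y$. For degree $\ell$, put $\nu=\ell+d/2-1$ and
$$j_\nu=\sqrt r\,J_\nu(pr),\qquad h^\pm_\nu=\sqrt r\,H^{(1,2)}_\nu(pr),\qquad \Sigma_\nu=e^{-i\pi(\nu+1/2)}.$$
For $d=1$ the two harmonics are the even and odd sectors. The free radial Green function is $\frac{i\pi}2j_\nu(r_<)h_\nu^+(r_>)$. Hence $K(p)=G(p)-G(\bar p)^\dagger$ has the rank-one blocks $i\pi\,wj_\nu\otimes wj_\nu$. Let $\Sigma$ act as $\Sigma_\nu$ in each block, and define
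$$\mathcal G(p,\epsilon)=G(p)-\frac{\epsilon\Sigma}{1+\epsilon\Sigma}K(p).\tag{2.5}$$

Let $G_L(p)$ be the analogue of (2.2) for the Dirichlet ball, extended by zero. For a small constant $c_0$, let
$$\Omega_L=\{p:\ |p-p_*|<c_0,\ |e^{2ipL}|<c_0\}.$$
Appendix A.2 proves that, uniformly on $\Omega_L$,
$$\|G_L(p)-\mathcal G(p,\epsilon)\|\le C|\epsilon|\frac{\ln^4L}{L}+O(L^{-\infty}),\qquad\epsilon=e^{2ipL}.\tag{2.6}$$
For small $c_0$ and large $L$, both operators lie in $\mathcal U$.

First treat $\epsilon$ as an independent variable. Put
$$\mathcal Z(p,\epsilon)=Z(\mathcal G(p,\epsilon)),\qquad\chi=\sqrt{2p}\,w^{-1}\Phi(\mathcal G(p,\epsilon)).$$
Since $\Phi=-\mathcal Gf$, the function $\chi$ solves $\mathcal H\chi=p^2\chi$ at $z=\mathcal Z$. We use $2j_\nu=h_\nu^++h_\nu^-$ and $h_\nu^\pm\sim\sqrt{2/(\pi p)}\,\Sigma_\nu^{\pm1/2}e^{\pm ipr}$. As $r\to\infty$, the radial components of $\chi$ then behave as
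$$\chi_Y\sim a_Y\,(e^{ipr}-\epsilon e^{-ipr}),\qquad a_Y=-\frac{i\sqrt\pi\,\Sigma_\nu^{1/2}}{1+\epsilon\Sigma_\nu}(wj_\nu,f_Y).\tag{2.7}$$
Equations (2.3) and (2.5) give
$$\partial_\epsilon\mathcal Z=-\big(f,\Sigma(1+\epsilon\Sigma)^{-2}Kf\big)=i\sum_Ya_Y^2.\tag{2.8}$$
Therefore $\mathcal Z=p+i\epsilon A(p,\epsilon)$ with $A$ holomorphic, and
$$A(p)\equiv A(p,0)=\int_{S^{d-1}}a(\omega)^2\,d\omega ,\tag{2.9}$$
where $a$ is the far-field amplitude of $\psi_p^{\rm G}$.

**(H3)** $A_*\equiv A(p_*)\neq0$.

This condition is generic. Moving the centre of the ball to $x_0$ turns $A_*$ into $\int a^2e^{2ip_*\omega\cdot x_0}d\omega$. That function is analytic in $x_0$ and vanishes identically only if $a=0$. So for a state that radiates at all, (H3) holds for almost every centre.

We now apply Section 2.2 to $X=G_L(p)$. For $p\in\Omega_L$, the number $p^2$ is an eigenvalue of $\mathcal H_L$ exactly when
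$$z=Z_L(p)\equiv Z(G_L(p))=p+i\epsilon A(p,\epsilon)+\mathcal E_L(p),\qquad\epsilon=e^{2ipL}.\tag{2.10}$$
The error $\mathcal E_L$ is holomorphic and obeys the bound in (2.6). The eigenspace is spanned by $\Psi_p=\sqrt{2p}\,w^{-1}\Phi(G_L(p))$, which is single valued and holomorphic in $p$. Since $G_L'=2p\,w(-\Delta_L-p^2)^{-2}w$, Eq. (2.3) gives the exact identity
$$(\Psi_p,\Psi_p)=Z_L'(p).\tag{2.11}$$
The leading term of (2.10) has the form of the known hard-wall shift of a bound state [14]. We need it uniformly up to the continuum, where the shift is no longer a small perturbation.

### 2.4 The Pöschl–Teller barrier

The model of Ref. [8] is $V=\lambda/\cosh^2x$, with $d=1$ and $0<\theta<\pi/4$. Substitution shows that
$$\psi=(\cosh xe^{i\theta})^{ik},\qquad\lambda=k(k+i),$$
is an outgoing solution, with amplitude $2^{-ik}$ at both ends. Both $\lambda$ and $p$ are real at
$$p_*=\frac1{2\sin\theta},\qquad\lambda_*=\frac1{4\sin^2\theta},$$
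which is the $\lambda_{\rm bp}$ of Ref. [8]. There $d\lambda/dk=\cot\theta$.

The beta integral, continued from $\operatorname{Im}k>0$, gives $(\psi,\psi)=e^{-i\theta}\sqrt\pi\,\Gamma(-ik)/\Gamma(\frac12-ik)$. Hence
$$A(p)=\frac{2e^{i\theta}\,4^{-ik}\,\Gamma(\frac12-ik)}{\sqrt\pi\,\Gamma(-ik)},\qquad k=pe^{-i\theta}.\tag{2.12}$$
Both quantities are finite and nonzero at $p_*$. An outgoing solution on the line is unique up to a factor. For $\phi=w\psi$ and $f=q\phi$, differentiating the resonance equation gives
$$2p(\psi,\psi)=(f,G'f)=\frac{d\lambda}{dp}(\phi,\partial_\lambda q\,\phi).$$
Thus (H1)–(H3) hold, with $\mu=1/2$.

## 3 Classification of exceptional points

### 3.1 Normal form and the resonant cluster

Fix a value of $\log(2LA_*)$ and introduce
$$u=2iLp+\log(2LA_*),\qquad\zeta=2iLz+\log(2LA_*).\tag{3.1}$$
Then $e^u=2LA_*\epsilon$, and (2.10) becomes
$$\zeta=F(u)=u-e^u+b(u),\qquad |b|,\,|b'|\le\eta(1+|e^u|),\qquad\eta=\tfrac1{100}.\tag{3.2}$$
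To see the bounds, note that $b=e^u[1-A(p,\epsilon)/A_*]+2iL\mathcal E_L$. So $|b|/(1+|e^u|)$ is as small as we like for small $c_0$ and large $L$. Cauchy's estimate on unit discs bounds $b'$ once $c_0$ is divided by three. For $b=0$, the roots are given by the branches of the Lambert $W$ function.

Let $D_\sigma$ be the square $|\operatorname{Re}z-p_*|<\sigma$, $|\operatorname{Im}z|<\sigma$, and write $D=D_\sigma$. Define the rectangle
$$\mathcal R_L=\{p:\ x'<\operatorname{Re}p<x'',\ \ y_L<\operatorname{Im}p<3\sigma\},\qquad|A_*|e^{-2Ly_L}=8\sigma.$$
Here $x'=p_*-3\sigma+O(1/L)$ and $x''=p_*+3\sigma+O(1/L)$ are chosen so that $iA_*\epsilon$ is negative on the left side and positive on the right side. We fix $\sigma$, independently of $L$, so small that $\overline{\mathcal R}_L\subset\Omega_L$ and Section 2.2 applies on $D_{2\sigma}$.

By (3.2), $|Z_L-p-iA_*\epsilon|\le\eta|A_*\epsilon|+o(1)$. On the boundary of $\mathcal R_L$ this gives the following estimates.

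- On the top, $\operatorname{Im}Z_L=3\sigma+o(1)$.
- On the two sides, $|\operatorname{Re}Z_L-p_*|\ge3\sigma-o(1)$.
- On the bottom, $|Z_L-p_*|\ge8\sigma(1-\eta)-3\sigma-o(1)>4\sigma$.

So no eigenvalue crosses $\partial\mathcal R_L$ while $z\in D_{2\sigma}$. We call the eigenvalues with $p\in\mathcal R_L$ the *cluster*. It is a finite set that is closed under transport, and Section 4.1 shows that it contains the resonance.

### 3.2 Self-orthogonality and Jordan blocks

By (2.11), self-orthogonality means $F'=1-e^u+b'=0$. This requires $|1-e^u|\le2\eta/(1-\eta)$, and hence $|u-2\pi in|<3\eta$ for an integer $n$.

On the circle $|u-2\pi in|=1/2$ we have $|1-e^u|>1/3>|b'|$. By Rouché's theorem, each such circle in the rectangle encloses exactly one zero $u_n$ of $F'$, and this zero is simple. The critical values $\zeta_n=F(u_n)$ satisfy
$$|\zeta_n-(2\pi in-1)|<3\eta,\tag{3.3}$$
so they are distinct. Let $p_n$ and $z_n$ be the corresponding values of $p$ and $z$.

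Every eigenvalue in the cluster has geometric multiplicity one. A Jordan chain $(\mathcal H_L-p^2)\varphi=\Psi_p$ would imply $(\Psi_p,\Psi_p)=0$ by symmetry. The eigenvalue is therefore algebraically simple unless $p=p_n$.

For $z\ne z_n$ close to $z_n$, exactly two simple eigenvalues lie near $p_n^2$. The total algebraic multiplicity inside a contour is stable under small bounded perturbations [15]. So $p_n^2$ carries a $2\times2$ Jordan block.

To locate it, note that $|u-2\pi in|\le1$ implies $\epsilon=O(1/L)$ and $p=\pi n/L+O(\ln L/L)$. On this disc, (2.10) gives
$$F(u)=u-\kappa_ne^u+O(\ln^4L/L),\qquad\kappa_n=A(\pi n/L)/A_*.$$
Cauchy's estimate gives the same error for $F'$ and $F''$ near $u_n$. Up to this error,
$$u_n=2\pi in-\log\kappa_n,\qquad\zeta_n=u_n-1,\qquad F''(u_n)=-1.$$
Undoing (3.1) proves the first result.

**Theorem 1.** *Assume (H1)–(H3), and let $L$ be large and $z\in D$. All eigenvalues in the cluster are algebraically simple, except when $z$ is one of the points*
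$$z_n=\frac{\pi n}{L}+\frac{i}{2L}\Big[1+\log\Big(2LA\big(\tfrac{\pi n}{L}\big)\Big)\Big]+O\Big(\frac{\ln^4L}{L^2}\Big),\tag{3.4}$$
*where the error is uniform in $n$. At each $z_n\in D$ the cluster has exactly one nontrivial Jordan block, of size two. The two coalescing momenta are*
$$p=p_n\pm\alpha_n\sqrt{z-z_n}+O(z-z_n),\qquad\alpha_n^2=\frac iL\Big[1+O\Big(\frac{\ln^4L}{L}\Big)\Big].\tag{3.5}$$

Equation (3.5) is the square-root law assumed in Ref. [8], with its centre and coefficient determined. To leading order the coefficient does not depend on the potential, and it vanishes as $L^{-1/2}$. This is how the finite-volume branch points are compatible with the analyticity of (2.4).

For the Pöschl–Teller barrier, the EPs are at $\lambda_n=k_n(k_n+i)$, with $k_n=e^{-i\theta}z_n$ and $A$ given by (2.12). The nearest one is at distance $\cot\theta\,\ln L/(2L)+O(1/L)$ from $\lambda_{\rm bp}$.

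## 4 Geometric phase in finite volume

By (2.11), the parallel-transported normalized eigenfunction is
$$\psi=\frac{\Psi_p}{\sqrt{Z_L'(p)}}=\frac{\Psi_p}{\sqrt{F'(u)}},\tag{4.1}$$
with the square root continued along the path. It remains to find which levels meet at each EP.

### 4.1 Identification of the coalescing levels

Let $D^+=D_{2\sigma}\cap\{\operatorname{Re}\zeta<-3\}$. This convex region lies above the string of EPs, so every root of (3.2) is a single-valued function on it.

**The resonance.** For $z\in D^+$, a root with $\operatorname{Re}u\le0$ satisfies $|u-\zeta|\le1+2\eta$. On the circle $|u-\zeta|=2$ we have $|e^u-b|<2$. Rouché's theorem therefore gives exactly one root with $\operatorname{Re}u\le0$. It has $\operatorname{Re}u<-1.9$, and hence $|u-\zeta|<1/4$. For fixed $z$ with $\operatorname{Im}z>0$, Eq. (2.10) shows that its momentum is $z+O(L^{-\infty})$. This root is the resonance, and we call its normalized state $\psi_{\rm R}$.

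**Its partners.** On the lines $\operatorname{Im}u\in\pi+2\pi\mathbb Z$ we have $e^u<0$. There, (3.2) implies
$$\operatorname{Re}F>0\ \text{ if }\operatorname{Re}u\ge0,\qquad|\operatorname{Im}F-\operatorname{Im}u|\le2\eta\ \text{ if }\operatorname{Re}u\le0.\tag{4.2}$$
For $z_n\in D$, define
$$S_n=\mathcal R_L\cap\{|\operatorname{Im}u-2\pi n|<\pi\},\qquad T_n=D_{2\sigma}\cap\{\operatorname{Re}\zeta<0,\ |\operatorname{Im}\zeta-2\pi n|<2\}.$$
By (4.2) and Section 3.1, no root lies on $\partial S_n$ when $z\in T_n$. These arguments use only the bound on $b$, so they also hold with $b$ replaced by $sb$, $0\le s\le1$. The number of roots in $S_n$ can therefore be computed at $s=0$ and $\zeta=2\pi in-2$.

With $u=2\pi in+x+iy$, the equation is then
$$y=e^x\sin y,\qquad x-e^x\cos y=-2.$$
For $0<|y|<\pi$, the first equation gives $x>0$ and $e^x\cos y=y\cot y<1$, which contradicts the second. For $y=0$ there are two simple roots. So $S_n$ contains exactly two roots for all $z\in T_n$, and they merge at $z_n$.

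For $z\in T_n\cap D^+$, one of the two is the resonance, because $|u-\zeta|<1/4$ for that root. The other has $\operatorname{Re}u>0$ throughout $D^+$, so by (4.2) it cannot leave $S_n$ as $z$ moves in $D^+$. We call its normalized state $\psi_n$. Different values of $n$ give different levels, since the strips are disjoint.

### 4.2 Holonomy of an arbitrary loop

Fix a base point in $D\cap D^+$. Let $\gamma_n$ be the loop that moves within $D\cap D^+$ to a point above $z_n$, descends vertically, circles $z_n$ counterclockwise, and retraces its path. These loops freely generate the fundamental group of $D\setminus\{z_n\}$.

By Section 4.1, $\gamma_n$ exchanges the resonance with level $n$. When it is traversed twice, $F'(u)$ winds once around zero, so (4.1) changes sign. Every other root is holomorphic, with $F'\ne0$, along the tail of $\gamma_n$ and on the disc around $z_n$. Its state therefore returns unchanged. After a choice of sign for $\psi_n$, the holonomy of $\gamma_n$ is
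$$M_n:\quad\psi_{\rm R}\mapsto\psi_n,\qquad\psi_n\mapsto-\psi_{\rm R},\tag{4.3}$$
with all other cluster states fixed.

Each $M_n$ is a signed permutation of determinant one. The underlying transpositions generate all permutations of $\psi_{\rm R}$ and the $\psi_n$. The squares $M_n^2$ generate all changes of an even number of signs. Hence the $M_n$ generate every signed permutation of determinant one.

Now let $C\subset D$ be a fixed, counterclockwise, simple $C^1$ loop that meets the real axis only at two points $x_-<x_+$, both transversally. By (3.4), the polygon through the $z_n$ has height $O(\ln L/L)$ and slope $o(1)$. For large $L$ it crosses $C$ exactly twice, within $O(\ln L/L)$ of $x_\pm$.

If $C$ avoids the EPs, it therefore encloses consecutive ones, $z_{n_1},\dots,z_{n_2}$. Based in the upper half-plane, it is homotopic to $\gamma_{n_1},\dots,\gamma_{n_2}$ traversed in that order. Composing the maps (4.3) completes the proof of the second result.

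**Theorem 2.** *Assume (H1)–(H3) and let $L$ be large.*

*(a) The holonomy of the cluster along any loop in $D\setminus\{z_n\}$ is the corresponding word in the quarter turns (4.3). If $D$ contains $N_D$ EPs, the holonomy group is the rotation group of the $(N_D+1)$-dimensional cube. Its order is $2^{N_D}(N_D+1)!$.*

*(b) A loop $C$ as above encloses $N=L(x_+-x_-)/\pi+O(\ln L)$ EPs. Its holonomy $M$ is*
$$\psi_{\rm R}\mapsto\psi_{n_1},\qquad\psi_n\mapsto-\psi_{n+1}\ \ (n_1\le n<n_2),\qquad\psi_{n_2}\mapsto-\psi_{\rm R},\tag{4.4}$$
*and fixes the other cluster states. On the states in (4.4), $M^{N+1}=(-1)^N$.*

In words, the resonance joins the continuum at $x_-$, each level between $x_-$ and $x_+$ moves up one step, and the level at $x_+$ emerges as the resonance. The period is $N+1$ turns for even $N$ and $2(N+1)$ turns for odd $N$. The four-turn period of Ref. [8] is the case $N=1$.

For the Pöschl–Teller barrier, consider the circle $|\lambda-\lambda_{\rm bp}|=R$ used in Ref. [8]. At fixed small $R$ it encloses
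$$N=\frac{2LR\tan\theta}{\pi}[1+O(R)]+O(\ln L)$$
EPs, so the period diverges with the volume. If instead $R\le c\cot\theta\,\ln L/(2L)$ with $c<1$, the circle encloses no EP for large $L$, and the holonomy is trivial.

## 5 Continuum limit and scattering eigenphase

### 5.1 The resonant eigenchannel

Fix a real momentum $p_0\in D$. On the circle $|A_*\epsilon|=4\sigma$,
$$|\mathcal Z(p_0,\epsilon)-p_0|>3\sigma>|z-p_0|\qquad(z\in D).$$
By Rouché's theorem, $\mathcal Z(p_0,\epsilon)=z$ has exactly one solution $\epsilon(z)$ inside this circle, and it is simple. The function $\epsilon(z)$ is holomorphic, has $\epsilon'\neq0$, and vanishes only at $z=p_0$.

Let $\chi_z$ be the solution (2.7) at $(p_0,\epsilon(z))$. Its amplitudes do not all vanish, by (2.8) and $\partial_\epsilon\mathcal Z\ne0$. In every partial wave, its outgoing amplitude is $-1/\epsilon(z)$ times its incoming amplitude.

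Thus $\chi_z$ is an eigenchannel of the S matrix of $\mathcal H$, taken as the map from incoming to outgoing amplitudes. We write the eigenvalue as $-e^{2i\delta}$, so that
$$e^{2i\delta(z)}=\frac1{\epsilon(z)},\qquad\delta'(z)=\frac{i\epsilon'}{2\epsilon}=\frac{i}{2(z-p_0)}+\text{holomorphic}.\tag{5.1}$$
The derivative $\delta'$ has no zeros in $D$. The state $\chi_z$ is single valued, and it equals the Gamow state at $z=p_0$.

### 5.2 Limit of the parallel transport

Let $z(t)$, $0\le t\le1$, be any closed path in $D\setminus\{p_0\}$, and continue $\delta$ along it. Choose integers $n_L$ with $\pi n_L/L\to p_0$, and put
$$p=\frac{\pi n_L}{L}+\frac{v}{2iL},\qquad\text{so that}\qquad e^{2ipL}=e^v.$$
By (2.6), $G_L(p)\to\mathcal G(p_0,e^v)$ locally uniformly on $|e^v|<c_0$. Consequently $Z_L(p)\to\mathcal Z(p_0,e^v)$, together with its $v$ derivative.

The limiting equation $\mathcal Z(p_0,e^v)=z(t)$ has the simple root $v=-2i\delta(z(t))$. By Rouché's theorem and compactness of the path, $Z_L(p)=z(t)$ has a unique nearby root for large $L$. This root is simple, continuous in $t$, and converges uniformly. Along it,
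$$w\Psi_p\to w\chi_{z(t)},\qquad\frac{Z_L'(p)}{L}\to2i\epsilon\,\partial_\epsilon\mathcal Z=\frac{2i\epsilon}{\epsilon'}=-\frac1{\delta'(z(t))}.$$
Inserting these limits in (4.1) and using (5.1) proves the third result.

**Theorem 3.** *Assume (H1)–(H3), and let the path $z(t)$ wind $m$ times around $p_0$. For large $L$, the operator $\mathcal H_L$ has a continuous branch of simple eigenvalues with*
$$p(t)=\frac{\pi n_L-\delta(z(t))}{L}+o(1/L).$$
*For a suitable initial sign, its parallel-transported normalized eigenfunction satisfies*
$$\sqrt L\,w\psi(t)\longrightarrow\sqrt{-\delta'(z(t))}\;w\chi_{z(t)}\tag{5.2}$$
*in $L^2$, uniformly in $t$, with the square root continued along the path. The limiting state returns multiplied by*
$$e^{i\gamma}=\exp\Big(i\oint d\delta\Big)=(-1)^m.\tag{5.3}$$

The factor $\sqrt L$ is the usual conversion from box to continuum normalization. No renormalization condition is needed to fix $\gamma$.

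For the loop $C$ of Theorem 2, the states of this eigenchannel with $x_-<p_0<x_+$ acquire the phase $\pi$. Those with $p_0\in D$ outside $[x_-,x_+]$ acquire none. The characteristic $\gamma/2\pi$ is therefore $1/2$ or $0$ modulo one. The value $1/4$ in Ref. [8] comes from the square root of a bin width that was itself taken proportional to $\sqrt{\lambda-\lambda_{\rm bp}}$. The eigenfunctions of $\mathcal H_L$ contain no such factor.

## 6 Conclusions

We have determined the geometric phase at a nondegenerate resonance–continuum crossing in every dimension. The infinite-volume pole is analytic there. In a large ball, the resonance meets one continuum level at each point of the string (3.4), and the resulting quarter turns generate the whole holonomy. In the continuum limit a sign remains, and it is fixed by the S matrix.

The results hold in a small fixed neighbourhood of a simple pole, for exponential decay and a spherical Dirichlet wall. They do not describe degeneracies among levels outside the cluster, which never meet the resonance in that neighbourhood.

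**Loops of real potentials.** A complex coupling is not required. Let $q$ depend holomorphically on a second parameter $\tau$, and use $(z,\tau)$ as coordinates. The derivation of (3.2) holds uniformly for small $\tau$, with the same $A_*$. By (3.3), each EP then stays within $3\eta/L$ of its position at $\tau=0$.

Suppose that $z(t)$ keeps a distance $1/(10L)$ from the $z_n$. Then the homotopy $(z(t),s\tau(t))$, $0\le s\le1$, meets no EP of the cluster, and Theorem 2 gives the holonomy of the loop $(z(t),\tau(t))$.

For $V=\lambda/\cosh^2\beta x$ we have $k=\sqrt{\lambda-\beta^2/4}-i\beta/2$. Every small loop in $z=ke^{i\theta}$ is therefore traced by the real barriers with $\lambda=|k|^2$ and $\beta=-2\operatorname{Im}k$. These statements concern parallel transport. Whether a time-dependent evolution follows it is a separate question that we have not addressed.

## Appendix A. Weighted Green operators

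### A.1 Infinite volume

The free Green function is
$$\frac i4\Big(\frac{p}{2\pi|x-y|}\Big)^{d/2-1}H^{(1)}_{d/2-1}(p|x-y|),$$
and $w^{1/2}(x)w^{1/2}(y)\le e^{-\mu|x-y|/2}$. For $p$ near $p_*$ with $|\operatorname{Im}p|<\mu/4$, the kernel of $w^{-1/2}Gw^{-1/2}$ is therefore bounded by a fixed integrable function of $x-y$. By Young's inequality, this operator is bounded and holomorphic in $p$. The same then holds for $w^{-1/2}Kw^{-1/2}$.

The operator $G(p)$ is compact for $\operatorname{Im}p>0$. The identity theorem, applied modulo compact operators, extends this to the whole neighbourhood.

Two consequences are used below. First, the blocks of $w^{-1/2}Kw^{-1/2}$ have norm $\pi\|w^{1/2}j_\nu\|^2$, so
$$\sup_\nu\|w^{1/2}j_\nu\|_{L^2(0,\infty)}\le C.\tag{A.1}$$
Second, cutting off $G$ or $K$ to the ball on both sides changes it by $O(e^{-\mu L/2})$ in norm.

### A.2 Dirichlet ball

Let $p\in\Omega_L$ with $c_0\le1/2$, so that $\operatorname{Im}p^2\ge c/L$. The radial Dirichlet Green function is the free one minus $c_\nu j_\nu(r)j_\nu(r')$, where
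$$c_\nu=\frac{i\pi}{2}\frac{h_\nu^+(L)}{j_\nu(L)}=\frac{i\pi\varrho_\nu}{1+\varrho_\nu},\qquad\varrho_\nu=\frac{h_\nu^+(L)}{h_\nu^-(L)}.$$
All operators in (2.6) are block diagonal. By Appendix A.1, it suffices to bound
$$\Big|c_\nu-\frac{i\pi\epsilon\Sigma_\nu}{1+\epsilon\Sigma_\nu}\Big|\,\|wj_\nu\|^2\tag{A.2}$$
uniformly in $\nu$, where norms are now taken on $(0,L)$.

Put $\rho=\ln^2L$. Choose a constant $C_1$ such that $\nu>C_1\rho$ implies $\nu^2-\frac14\ge4\rho^2(1+|p|^2)$.

**Case I: $\nu\le C_1\rho$.** For $|\arg y|\le\pi/4$ and $1+\nu^2\le|y|$, the error bounds for Hankel's expansion [16] give
$$H_\nu^{(1,2)}(y)=\sqrt{\frac2{\pi y}}\,e^{\pm i(y-\nu\pi/2-\pi/4)}\Big[1+O\Big(\frac{1+\nu^2}{|y|}\Big)\Big],$$
with an absolute constant. Hence $\varrho_\nu=\epsilon\Sigma_\nu[1+O(\ln^4L/L)]$. Together with (A.1), this bounds (A.2) by $C|\epsilon|\ln^4L/L$.

**Case II: $\nu>C_1\rho$.** The zeros of $J_\nu$ are real, so $j_\nu(r)\ne0$ for $r>0$. On $0<r\le2\rho$, the radial equation gives
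$$\frac{|j_\nu|''}{|j_\nu|}\ge\operatorname{Re}\frac{j_\nu''}{j_\nu}=\frac{\nu^2-\frac14}{r^2}-\operatorname{Re}p^2\ge1.$$
Thus $|j_\nu|'\sinh r-|j_\nu|\cosh r$ is nondecreasing, and it vanishes at $r=0$. It follows that $|j_\nu|/\sinh r$ is nondecreasing. In particular,
$$|j_\nu(r)|\le e^{-\rho}|j_\nu(r+\rho)|\qquad(0<r\le\rho).$$
Splitting the integral at $r=\rho$ and using $\mu\le1/2$, we obtain
$$\|wj_\nu\|^2\le\big(e^{-2(1-\mu)\rho}+e^{-\mu\rho}\big)\|w^{1/2}j_\nu\|^2\le2e^{-\mu\rho}\|w^{1/2}j_\nu\|^2.\tag{A.3}$$

The operator $c_\nu\,j_\nu\otimes j_\nu$ is the difference of two resolvents of self-adjoint operators, compressed to $(0,L)$. Therefore
$$|c_\nu|\,\|j_\nu\|^2\le\frac2{\operatorname{Im}p^2}\le CL.$$
With (A.1) and (A.3), this bounds (A.2) by $CLe^{-\mu\ln^2L}=O(L^{-\infty})$.

The two cases prove (2.6).

## References

[1] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); E. Balslev and J. M. Combes, ibid. **22**, 280 (1971).

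[2] N. Moiseyev, *Non-Hermitian Quantum Mechanics* (Cambridge University Press, 2011).

[3] W. D. Heiss, Eur. Phys. J. D **7**, 1 (1999); A. A. Mailybaev, O. N. Kirillov and A. P. Seyranian, Phys. Rev. A **72**, 014104 (2005).

[4] E. J. Pap, D. Boer and H. Waalkens, arXiv:1805.04291; J.-W. Ryu, J.-H. Han and C.-H. Yi, arXiv:2112.02547.

[5] N. Moiseyev and S. Friedland, Phys. Rev. A **22**, 618 (1980).

[6] C. W. McCurdy and J. F. McNutt, Chem. Phys. Lett. **94**, 306 (1983); P. R. Kaprálová-Žďánská, arXiv:2004.06372.

[7] H. Yu, N. Yapa and S. König, arXiv:2309.03196.

[8] O. Morikawa, S. Ogawa and S. Onoda, arXiv:2512.24528.

[9] O. Morikawa, S. Ogawa and T. Hirose, arXiv:2608.14752; M. Ould El Hadj and S. R. Dolan, arXiv:2608.16283.

[10] M. A. Naimark, Trudy Moskov. Mat. Obshch. **3**, 181 (1954); J. Faupin and N. Frantz, arXiv:2203.12406.

[11] D. I. Borisov and D. A. Zezyulin, arXiv:1908.06383.

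[12] A. Tanaka, N. Yonezawa and T. Cheon, arXiv:1305.1693; N. Yonezawa, A. Tanaka and T. Cheon, arXiv:1304.5041.

[13] S. Weinberg, Phys. Rev. **131**, 440 (1963); J. Sjöstrand and M. Zworski, Ann. Inst. Fourier **57**, 2095 (2007).

[14] R. J. Furnstahl, S. N. More and T. Papenbrock, Phys. Rev. C **89**, 044301 (2014).

[15] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1966), Sec. IV.3.

[16] *NIST Digital Library of Mathematical Functions*, Sec. 10.17(iv).
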